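\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pop}{Pop}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\E}{\mathbf{E}}

\title{Approximating Sumset Size with Polynomially Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{sumset size estimation}, an algorithm queries an unknown set $A\sse\F_2^n$ and must approximate $\Vol(A'+A')$ to within $\pm\eps$, for some $A'\sse A$ with $\Vol(A\sm A')\le\eps$. De, Nadimpalli, and Servedio solved this problem, and constructed oracles for $A'$ and $A'+A'$, with a number of queries that is independent of $n$ but is a tower of height $\poly(1/\eps)$.

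We obtain the same oracles with $\poly(1/\eps)$ queries. We also determine the non-adaptive query complexity of the estimation problem: it is $(1/\eps)^{\kappa+o(1)}$, where $\kappa=(5/3-\log_2 3)^{-1}\approx12.239$. Adaptive algorithms do strictly better, since $O(\eps^{-10.83})$ adaptive queries suffice. Finally, we solve the estimation problem over every finite group, Abelian or not, with a number of queries that depends on $\eps$ alone.
\end{abstract}

\section{Introduction}

A recurring goal in the study of sublinear algorithms is to estimate a numerical parameter of a huge object from a few local queries. Such a problem usually raises two questions. The first is whether the number of queries can be made independent of the size of the object, and regularity lemmas often show that it can. The second is how that number depends on the accuracy. Here regularity lemmas give tower-type bounds, which may be very far from the truth. This paper takes up the second question for the size of a sumset.

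\paragraph{Sumsets.} The \emph{sumset} of $A\sse\F_2^n$ is $A+A:=\{x+y:x,y\in A\}$, and the \emph{volume} of $A$ is $\Vol(A):=|A|/2^n$. The volume of $A+A$ is a basic measure of the additive structure of $A$. It is also very fragile: a random set that is far too sparse to be noticed by a few queries can have a sumset of volume nearly $1$.

\subsection{The Question We Consider}

Because of this fragility, De, Nadimpalli, and Servedio~\cite{DNS22} allow a small part of $A$ to be discarded. Call a number $v$ an \emph{$\eps$-estimate for $A$} if some $A'\sse A$ satisfies
\[
\Vol(A\sm A')\le\eps\qquad\text{and}\qquad|v-\Vol(A'+A')|\le\eps.
\]
\begin{quote}
\textbf{Sumset size estimation:} How many membership queries to $A$ are needed to output an $\eps$-estimate with probability at least $9/10$?
\end{quote}
The main theorem of~\cite{DNS22} shows that $O_\eps(1)$ queries are enough, even to produce an exact oracle for $A'$ and an approximate oracle for $A'+A'$. Its proof goes through Green's regularity lemma~\cite{Gre05}, and the resulting bound is a tower of height $\poly(1/\eps)$. The same paper asks about other groups, including non-Abelian ones. Datta, Ghosh, Kayal, and Roy~\cite{DGKR26} recently treated Abelian groups of bounded exponent, again with a tower of height $\poly(1/\eps)$. We know of no better earlier bound.

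\subsection{Our Main Results}

Our first result replaces the tower by a polynomial.

\begin{inftheorem}[see Theorem~\ref{thm:oracle}]
With $\poly(1/\eps)$ queries to $A\sse\F_2^n$, one can construct an exact oracle for a set $A'\sse A$ with $\Vol(A\sm A')\le\eps$, and an $\eps$-approximate oracle for $A'+A'$. Each call to either oracle makes $\poly(1/\eps)$ queries.
\end{inftheorem}

For the estimation problem we can say much more about the exponent. Throughout the paper,
\[
\kappa:=\frac{1}{5/3-\log_23}=12.239\ldots
\]

\begin{inftheorem}[see Theorems~\ref{thm:estimate} and~\ref{thm:lower}]
The non-adaptive query complexity of sumset size estimation over $\F_2^n$, in the worst case over $n$, is $(1/\eps)^{\kappa+o(1)}$. The adaptive query complexity is $O(\eps^{-10.83})$.
\end{inftheorem}

In particular, the lower bound becomes false if the non-adaptivity hypothesis is dropped. The analysis of our estimation algorithms uses no Fourier analysis, and this lets us answer the estimation form of the question about other groups in full.

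\begin{inftheorem}[see Theorem~\ref{thm:estimate}]
Over every finite group, an $\eps$-estimate can be found with a number of queries that is at most a tower of height $O(\log(1/\eps))$.
\end{inftheorem}

We do not determine the optimal adaptive exponent. Also, the running time of our oracle construction is $2^{\poly(1/\eps)}+\poly(1/\eps)\cdot n$, although our non-adaptive estimator runs in time $\poly(1/\eps)\cdot n$.

\subsection{Technical Overview}

Sampling recognizes the \emph{popular} sums of $A$, meaning those with many representations. The triangle removal lemma says that almost all other sums disappear once a few elements of $A$ are deleted, and over $\F_2^n$ it holds with polynomial bounds~\cite{FL17}. Two obstacles remain. The lemma does not tell a local algorithm what to delete, and the deletion may destroy many popular sums.

\subsubsection{Simulating the Sumset}
We maintain an explicit model of $A$ that depends on $\poly(1/\eps)$ parities. Applying the removal lemma to the model costs no queries, so we can repeat it until the sumset stabilizes. We then test whether the model is accurate on the part that was kept and on the part that was deleted. A failed test yields a better model. All tests take place in one random subspace of dimension $\poly(1/\eps)$, which keeps the query costs of successive rounds from multiplying.

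\subsubsection{Estimating Its Size}
If only a number is wanted, we never need to identify $A'$. We start from the set given by the removal lemma and restore deleted elements one at a time. For a suitable order of restoration, the sumset cannot jump over a certain interval of volumes, so every number in that interval is a valid estimate. The algorithm only has to land in the interval.

\subsubsection{The Lower Bound}
Tricolored sum-free sets give sums that are hard to see and costly to delete. On their own they do not give a lower bound, because the remaining sums may be cheap to delete, which makes a wide range of answers valid. We take a tensor power of a fixed tricolored sum-free set and add dense sets that robustly cover every point except the hidden sums.

\subsection{Related Work}

The arithmetic removal lemma is due to Green~\cite{Gre05}. The polynomial bound of Fox and Lov\'asz~\cite{FL17} builds on the solution of the cap set problem~\cite{CLP17,EG17}. Shao~\cite{Sha19} used these lemmas to compare popular sums with the sumset of a large subset, and Fact~\ref{fact:envelope} below is essentially his argument. Applying a removal lemma to a weakly regular model is an idea of Hoppen et al.~\cite{HKLLS20}; Fox and Zhao~\cite{FZ21} give an arithmetic version. Our model is updated as in Trevisan, Tulsiani, and Vadhan~\cite{TTV09}. Implicit access to parities is central to~\cite{DNS22}, and we use the self-correction of~\cite{BLR93} to obtain it. The proof of Lemma~\ref{lem:trial-envelope} adapts the subspace sampling of~\cite{FL17}. Tricolored sum-free sets were used for lower bounds on one-sided testing of triangle-freeness in~\cite{BX15,FK14}. Testing whether a given set \emph{is} a sumset is a different problem, and needs exponentially many queries~\cite{CNRSZ25}.

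\section{Preliminaries}

We write $\F_2^n$ additively and a general finite group $G$ multiplicatively. In $G$ we put $\Vol(A):=|A|/|G|$, and define $\eps$-estimates using the product set $A'A'$. Sets are identified with their indicator functions. We write
\[
r_A(z):=\frac{|\{(x,y)\in A\times A:xy=z\}|}{|G|},\qquad\Pop_\delta(A):=\{z:r_A(z)\ge\delta\},
\]
and $X\diamond Y:=XY\cup YX$, which is just $X+Y$ in $\F_2^n$. A tower of $m$ twos is denoted $2\uparrow\uparrow m$. We always assume that $\eps$ is below a small absolute constant. In each algorithm, $\eta$ is a sufficiently small constant multiple of $\eps$.

\subsection{Triangles and Removal Lemmas}

A \emph{triangle} is a triple $(x,y,z)\in G^3$ with $xy=z$. A \emph{matching} is a family of triangles $(x_i,y_i,z_i)_{i\in I}$ in which the $x_i$ are distinct, the $y_i$ are distinct, and the $z_i$ are distinct. It \emph{spans} the triangles in $\{x_i\}\times\{y_i\}\times\{z_i\}$. A matching that spans only its own members is a \emph{tricolored sum-free set}. We call $\delta>0$ an \emph{$\eta$-threshold for $G$} if every matching of size $m\ge\eta|G|$ spans at least $\delta m|G|$ triangles.

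\begin{proposition}[Removal lemmas]\label{prop:removal}
Let $0<\eta\le1/2$.
\begin{enumerate}
\item \textup{\cite[Theorem~3]{FL17}} The number $(\eta/4)^\kappa$ is an $\eta$-threshold for $\F_2^n$. For each prime $p$, the group $\F_p^n$ has an $\eta$-threshold $\eta^{O_p(1)}$.
\item \textup{\cite{KSV09,Fox11}} Every finite group has an $\eta$-threshold $\delta$ with $1/\delta\le2\uparrow\uparrow O(\log(1/\eta))$.
\end{enumerate}
\end{proposition}

The statement in~\cite{FL17} is that $\mu2^n$ disjoint triangles span at least $\mu^{1+\kappa}4^n$ triangles. Our factor of $4$ pays for two extra coordinates, which make the three sides of a matching disjoint from one another. Item~2 is the usual removal lemma, applied to a matching.

\begin{proposition}[\cite{FK14,KSS18}]\label{prop:tricolor}
As $b\to\infty$, the group $\F_2^b$ contains a tricolored sum-free set of size $2^{(1-1/\kappa-o(1))b}$.
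\end{proposition}

\begin{definition}
A set $P\sse G$ is an \emph{$\eta$-envelope} of $A$ if every matching in $A\times A\times(G\sm P)$ has size less than $\eta|G|$.
\end{definition}

Any superset of an $\eta$-envelope is again an $\eta$-envelope.

\begin{fact}\label{fact:envelope}
If $\delta$ is an $\eta$-threshold, then $\Pop_\delta(A)$ is an $\eta$-envelope of $A$. If $P$ is any $\eta$-envelope of $A$, then some $A_0\sse A$ has $\Vol(A\sm A_0)\le2\eta$ and $\Vol(A_0A_0\sm P)\le\eta$.
\end{fact}

\begin{proof}
A matching of size $m>0$ in $A\times A\times(G\sm\Pop_\delta(A))$ spans fewer than $\delta m|G|$ triangles, which gives the first claim. For the second, take a maximal matching $(x_i,y_i,z_i)_i$ in $A\times A\times(G\sm P)$ and delete all the $x_i$ and $y_i$ from $A$. By maximality, every remaining product outside $P$ is one of the $z_i$.
\end{proof}

\subsection{Fourier Analysis and Random Linear Maps}

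For real functions on $\F_2^n$ we write $\chi_\alpha(x)=(-1)^{\alpha\cdot x}$, $\wh f(\alpha)=\E_x[f(x)\chi_\alpha(x)]$, and $(f*g)(z)=\E_x[f(x)g(x+z)]$. Norms are taken with respect to the uniform distribution. We use Parseval's identity, the identity $\wh{f*g}=\wh f\,\wh g$, and
\begin{equation}\label{eq:U2}
\sum_\alpha\wh f(\alpha)^4=\E_{x,y,z}[f(x)f(y)f(z)f(x+y+z)].
\end{equation}

\begin{proposition}[Goldreich--Levin algorithm~\cite{GL89,KM93}]\label{prop:GL}
Given query access to $f:\F_2^d\to[-1,1]$, an algorithm running in time $\poly(d,1/\theta,\log(1/\xi))$ does the following with probability at least $1-\xi$. Either it finds $\beta\in\F_2^d$ and $\sigma\in\{\pm1\}$ with $\sigma\wh f(\beta)\ge\theta/2$, or it correctly reports that $\max_\beta|\wh f(\beta)|\le3\theta/4$.
\end{proposition}

\begin{fact}\label{fact:sampling}
Let $L:\F_2^d\to\F_2^n$ be a uniformly random linear map, and let $\Phi:(\F_2^n)^j\to[-1,1]$. Then
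\[
\E_L\Big[\Big(\E_{u_1,\dots,u_j}\Phi(Lu_1,\dots,Lu_j)-\E\Phi\Big)^2\Big]\le2^{2j+2-d}.
\]
\end{fact}

\begin{proof}
Expand the square as an average over $2j$ vectors of $\F_2^d$. If they are linearly independent, their images are independent and uniform, and the term has expectation zero. They are dependent with probability at most $2^{2j-d}$, and every term is at most $4$.
\end{proof}

\subsection{Oracles}

Following~\cite{DNS22}, a \emph{$(\delta,q,T)$-oracle} for a set $B$ is a randomized machine with the following property. There is a set $B'$ with $\Vol(B\triangle B')\le\delta$ such that, on every input $x$, the machine outputs $B'(x)$ with probability at least $2/3$, using at most $q$ queries to $A$ and time at most $T$. The oracle is \emph{exact} if $\delta=0$.

\section{Simulating Sumsets with Polynomially Many Queries}

This section proves the following theorem.

\begin{theorem}[Main theorem]\label{thm:oracle}
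There are $q=\poly(1/\eps)$ and $T=2^{\poly(1/\eps)}+\poly(1/\eps)\cdot n$ for which the following holds. Given query access to any $A\sse\F_2^n$, an algorithm making $q$ queries and running in time $T$ outputs, with probability at least $9/10$:
\begin{enumerate}
\item a $(0,q,T)$-oracle for a set $A'\sse A$ with $\Vol(A\sm A')\le\eps$; and
\item an $(\eps,q,T)$-oracle for $A'+A'$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:clean} treats an explicitly known function, and Section~\ref{sec:model} reduces to that case. Section~\ref{sec:implicit} carries out the reduction with few queries. We set $\rho:=\eta^2(\eta^2/4)^\kappa$, and let $\theta$ be the power of two in $(\eta\rho/4,\eta\rho/2]$.

\subsection{Cleaning an Explicit Model}\label{sec:clean}

\begin{lemma}\label{lem:clean}
Given the table of $p:\F_2^k\to[0,1]$, one can deterministically compute, with $2^{O(k)}\poly(1/\eta)$ operations, a set $K=K(p)\sse\F_2^k$ such that
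\[
\E[p(1-K)]\le3\eta\qquad\text{and}\qquad\Vol\{z\in K+K:((pK)*(pK))(z)<\rho\}\le2\eta.
\]
\end{lemma}

\begin{proof}
Let $\delta=(\eta^2/4)^\kappa$ and start with $K=\{p\ge\eta\}$. While $\Vol((K+K)\sm\Pop_\delta(K))>2\eta$, replace $K$ by the subset given by Fact~\ref{fact:envelope} with parameter $\eta^2$. This subset is found by a greedy matching. Each replacement deletes volume at most $2\eta^2$ and lowers $\Vol(K+K)$ by at least $2\eta-\eta^2\ge\eta$. So there are at most $1/\eta$ replacements, and $\E[p(1-K)]\le\eta+2\eta$. Finally, $(pK)*(pK)\ge\eta^2r_K$, which is at least $\rho$ on $\Pop_\delta(K)$.
\end{proof}

\subsection{Improving the Model}\label{sec:model}

A \emph{state} consists of linearly independent vectors $\alpha_1,\dots,\alpha_k\in\F_2^n$ and a function $p:\F_2^k\to[0,1]$. It determines the surjection $\pi(x)=(\alpha_1\cdot x,\dots,\alpha_k\cdot x)$, the \emph{model} $M=p\circ\pi$, the sets
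\[
K=K(p),\qquad J_1=\pi^{-1}(K),\qquad J_0=\F_2^n\sm J_1,
\]
and two \emph{residuals} $g_e=(A-M)J_e$, for $e\in\{0,1\}$. The residuals take values in $[-1,1]$. The state is \emph{accurate} if $|\wh{g_e}(\alpha)|\le\theta$ for all $e$ and $\alpha$.

\begin{lemma}\label{lem:accurate}
In an accurate state, the set $A':=A\cap J_1$ satisfies $\Vol(A\sm A')\le4\eta$, and $A'+A'$ differs from $\pi^{-1}(K+K)$ on a set of volume at most $3\eta$.
\end{lemma}

\begin{proof}
We have $\Vol(A\sm A')=\E[MJ_0]+\wh{g_0}(0)\le3\eta+\theta$. Clearly $A'+A'\sse\pi^{-1}(K+K)$. By Parseval's identity,
\[
\|A'*A'-(MJ_1)*(MJ_1)\|_2=\|g_1*(A'+MJ_1)\|_2\le2\theta.
\]
So the points outside $A'+A'$ at which $(MJ_1)*(MJ_1)\ge\rho$ have volume at most $4\theta^2/\rho^2\le\eta$. Since $(MJ_1)*(MJ_1)=((pK)*(pK))\circ\pi$, Lemma~\ref{lem:clean} completes the proof.
\end{proof}

The initial state has $k=0$ and $p=0$. A \emph{move} is a triple $(e,\alpha,\sigma)$ with $\sigma\in\{\pm1\}$ and $\sigma\wh{g_e}(\alpha)\ge\theta/4$. To perform it, append $\alpha$ to the list unless it already lies in the span of the list. Then update $p$ so that the new model is $M+\sigma(\theta/4)J_e\chi_\alpha$, truncated to $[0,1]$.

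Truncation does not increase the distance to $A$. Hence a move lowers $\|A-M\|_2^2$ by at least $2(\theta/4)^2-(\theta/4)^2=\theta^2/16$, and every sequence of moves has length at most $16/\theta^2$. By Parseval's identity, each state has at most $32/\theta^2$ moves. Therefore only $2^{\poly(1/\theta)}$ states are \emph{reachable} from the initial one. The set of reachable states depends only on $A$ and $\eta$.

\subsection{An Implicit Implementation}\label{sec:implicit}

For a residual $g$, let $\Lambda(g):=\{\alpha:|\wh g(\alpha)|\ge\theta^2/32\}$. It has at most $1024/\theta^4$ elements.

\begin{lemma}\label{lem:goodL}
For some $d=\poly(1/\theta)$, a uniformly random linear map $L:\F_2^d\to\F_2^n$ has the following properties with probability at least $0.95$. They hold simultaneously for every reachable state and each of its residuals $g$.
\begin{enumerate}
\item[(a)] $L^\top$ is injective on the span of $\{\alpha_1,\dots,\alpha_k\}\cup\Lambda(g)$.
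\item[(b)] $|\wh{g\circ L}(L^\top\alpha)-\wh g(\alpha)|\le\theta/8$ for $\alpha\in\Lambda(g)$, and $|\wh{g\circ L}(\beta)|<\theta/2$ for $\beta\notin L^\top\Lambda(g)$.
\item[(c)] For each $\alpha\in\Lambda(g)$, all $x$ outside a set of volume at most $\theta^2/320$ satisfy
\[
\Big|\E_u[g(x+Lu)\chi_\alpha(Lu)]-\wh g(\alpha)\chi_\alpha(x)\Big|\le\theta/8.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By a union bound, it suffices to bound the failure probability for one state and one residual by $2^{\poly(1/\theta)-d}$. For (a), the span has $2^{\poly(1/\theta)}$ elements, and each nonzero element lies in $\ker L^\top$ with probability $2^{-d}$. For (c), apply Fact~\ref{fact:sampling} to $y\mapsto g(x+y)\chi_\alpha(y)$ for each $x$, average over $x$, and use Markov's inequality.

For (b), let $\zeta=\theta^8/2^{23}$, and note that $\wh{g\circ L}(L^\top\alpha)=\E_u[g(Lu)\chi_\alpha(Lu)]$. By Fact~\ref{fact:sampling} and~\eqref{eq:U2}, except with probability $\poly(1/\theta)2^{-d}$, this is within $\zeta$ of $\wh g(\alpha)$ for every $\alpha\in\Lambda(g)$, and $\sum_\beta\wh{g\circ L}(\beta)^4$ is within $\zeta$ of $\sum_\alpha\wh g(\alpha)^4$. If (a) also holds, then
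\[
\sum_{\beta\notin L^\top\Lambda(g)}\wh{g\circ L}(\beta)^4\le\sum_{\alpha\notin\Lambda(g)}\wh g(\alpha)^4+\zeta+4\zeta|\Lambda(g)|\le\frac{\theta^4}{1024}+\frac{\theta^4}{1024}<\Big(\frac\theta2\Big)^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Draw $L$ and assume that it satisfies Lemma~\ref{lem:goodL}. The algorithm represents a state by the table of $p$ and the vectors $\beta_i=L^\top\alpha_i$. It never learns the $\alpha_i$. Since $\pi(Lu)=(\beta_1\cdot u,\dots,\beta_k\cdot u)$, it can evaluate $g_e\circ L$ with one query to $A$.

\emph{Finding an accurate state.} In the current state, run Proposition~\ref{prop:GL} on $g_0\circ L$ and $g_1\circ L$. Choose $\xi=\poly(\theta)$ so that all calls succeed with probability at least $0.95$. Suppose that the call on $g_e\circ L$ finds $(\beta,\sigma)$. By (a) and (b), $\beta=L^\top\alpha$ for a unique $\alpha\in\Lambda(g_e)$, and $\sigma\wh{g_e}(\alpha)\ge3\theta/8$. Thus $(e,\alpha,\sigma)$ is a move. By (a), the vectors $\alpha_1,\dots,\alpha_k,\alpha$ satisfy exactly the same linear relations as $\beta_1,\dots,\beta_k,\beta$. So the algorithm can perform the move on its representation, and it does so.

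After at most $16/\theta^2$ moves, neither call finds a coefficient. Then (b) gives $|\wh{g_e}(\alpha)|\le7\theta/8$ on $\Lambda(g_e)$, so the state is accurate.

\emph{Evaluating $\pi$.} Given $x$, we compute $\alpha_1\cdot x,\dots,\alpha_k\cdot x$ in order. Let $g$ and $\sigma$ be the residual and the sign in the move that appended $\alpha_i$. The value $g(y)$ is a known function of $A(y)$ and of $\alpha_j\cdot y$ for $j<i$. Also $\alpha_j\cdot(x+Lu)=\alpha_j\cdot x+\beta_j\cdot u$. So, given the bits already computed, evaluating $g(x+Lu)$ takes one query. Estimate
\[
\sigma\E_u[g(x+Lu)\chi_{\beta_i}(u)]
\]
to within $\theta/16$ by sampling. Since $\sigma\wh g(\alpha_i)\ge\theta/4$, the estimate has sign $\chi_{\alpha_i}(x)$ unless $x$ lies in the exceptional set of (c). The $k$ exceptional sets have total volume at most $1/20$. With $\poly(1/\theta)$ queries we therefore compute $\pi$ at a uniformly random point with probability at least $9/10$. For an arbitrary $x$, use $\pi(x)=\pi(y)+\pi(x+y)$ with $y$ uniform. This succeeds with probability at least $4/5$.

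The two oracles output $A(x)\cdot K(\pi(x))$ and $(K+K)(\pi(x))$, and Lemma~\ref{lem:accurate} gives their guarantees. The construction and each oracle call use $\poly(1/\eps)$ queries and $\poly(1/\eps)$ operations on $n$-bit vectors. All remaining work takes time polynomial in the size of the tables, which is $2^{\poly(1/\eps)}$.
\end{proof}

\section{Estimating Sumset Size by Interpolation}

We now turn to algorithms that output only a number. Over a general group, an algorithm may multiply and invert elements and draw uniformly random ones.

\begin{theorem}\label{thm:estimate}
An $\eps$-estimate for $A\sse G$ can be found with probability at least $9/10$ using:
\begin{enumerate}
\item $O(\eps^{-\kappa}\log(1/\eps))$ non-adaptive queries and $\widetilde O(\eps^{-\kappa})\cdot n$ time, if $G=\F_2^n$;
\item $O(\eps^{-2}(\delta^{-1}+\eps^{-5})\log(1/\eps))$ queries, if $G$ is any finite group and $\delta$ is a given $c\eps$-threshold for $G$, where $c>0$ is an absolute constant;
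\item $O(\eps^{-(2\kappa+8)/3}\log^2(1/\eps))=O(\eps^{-10.83})$ adaptive queries, if $G=\F_2^n$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:removal}, the bound in item~2 is at most $2\uparrow\uparrow O(\log(1/\eps))$ for all finite groups, and is $\eps^{-O_p(1)}$ for $\F_p^n$. Section~\ref{sec:interval} gives a criterion for a number to be a valid estimate. The three subsections after it prove the three items in order.

\subsection{An Interval of Valid Estimates}\label{sec:interval}

Let $\delta\le\eta^5$, and let $P$ be an $\eta$-envelope of $A$ that contains $\Pop_\delta(A)$. The sets defined next are used only in the analysis. The \emph{heavy} elements of $A$ form the set
\[
H:=\{x\in A:\Vol((x\diamond A)\sm P)>\eta^2\}.
\]
We have $\E_x[A(x)\Vol((x\diamond A)\sm P)]\le2\E_z[r_A(z)(1-P(z))]\le2\delta$, and so
\begin{equation}\label{eq:heavy}
\Vol(H)\le2\delta/\eta^2\le2\eta^3.
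\end{equation}
By Fact~\ref{fact:envelope}, we can fix $A_0\sse A\sm H$ with $\Vol(A\sm A_0)\le3\eta$ and $\Vol(A_0A_0\sm P)\le\eta$. For $T\sse A$, define
\[
C_T:=P\cup(T\diamond A),\qquad B_T:=(A\sm H)\cup\{x\in A:\Vol((x\diamond A_0)\sm(T\diamond A_0))\le\eta\}.
\]
Note that $A_0\cup T\sse B_T$.

\begin{lemma}\label{lem:interval}
If $T\sse A$, $\Delta\ge0$, and $\Vol(C_T)-\Delta\le v\le\Vol(B_TB_T)+\Delta$, then $v$ is a $(\Delta+7\eta)$-estimate for $A$.
\end{lemma}

\begin{proof}
We grow a set $X$ from $A_0\cup T$ towards $B_T$, so that $\Vol(A\sm X)\le3\eta$ throughout. At the start, $XX\supseteq T\diamond A_0$ and $\Vol(XX\sm C_T)\le\eta$.

In the first phase, while some $x\in B_T$ has $\Vol((x\diamond A_0)\sm XX)>\eta$, add it to $X$. Each step raises $\Vol(XX)$ by more than $\eta$, so there are at most $1/\eta$ steps. By the definition of $B_T$, no such $x$ is heavy. Each step therefore adds volume at most $\eta^2$ outside $C_T$. When the phase ends,
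\[
\Vol(XX)\le\Vol(C_T)+2\eta\le v+\Delta+2\eta.
\]
If $\Vol(XX)\ge v$, take $A'=X$.

Otherwise, add the remaining elements of $B_T$ one at a time. Because the first phase has ended, adding $x$ raises $\Vol(XX)$ by at most $\eta+\Vol(x\diamond(A\sm A_0))\le7\eta$. Take $A'$ to be the first $X$ with $\Vol(XX)\ge v$. If there is none, then $v-\Delta\le\Vol(B_TB_T)<v$, and we take $A'=B_T$.
\end{proof}

\subsection{A Non-Adaptive Algorithm}

Let $G=\F_2^n$, $\delta=(\eta/4)^\kappa$, and $P=\Pop_\delta(A)$. If $2^n\le1/\delta$, we read all of $A$ and compute $\Vol(A+A)$ exactly, so assume that $2^n>1/\delta$. Let $N=2^d$ lie in $[\eta^{-2},2\eta^{-2})$, and let $m=\lceil4\ln(1/\eta)/(N\delta)\rceil$.

\begin{algo}[\textsc{Sample-Cosets}]\leavevmode
\begin{enumerate}
\item Draw a uniform linear map $L:\F_2^d\to G$ and independent uniform points $t_1,\dots,t_m\in G$.
\item Query $A$ to learn the sets $S_j=\{a\in\F_2^d:t_j+La\in A\}$.
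\item Output the volume $v$, in $\F_2^d$, of $U=\bigcup_j(S_j+S_j)$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}, item 1]
The algorithm makes $mN=O(\delta^{-1}\log(1/\eta))$ non-adaptive queries. Computing sumsets by the fast Walsh--Hadamard transform gives the time bound. Let $T$ be the set of heavy elements that are queried. We verify the hypothesis of Lemma~\ref{lem:interval} in three steps.

\emph{Step 1: two inclusions.} We claim that
\begin{equation}\label{eq:sandwich}
L^{-1}(T+A)\sse U\sse L^{-1}(B_T+B_T).
\end{equation}
Suppose that $Lb=x+y$ with $x=t_j+La\in T$ and $y\in A$. Then $y=t_j+L(a+b)$, so $b\in S_j+S_j$. The second inclusion holds because every queried element of $A$ lies in $(A\sm H)\cup T\sse B_T$.

\emph{Step 2: popular sums are found.} Fix $b\ne0$ and condition on $Lb=z\in P$. Choose $R\sse A\cap(A+z)$ of volume $\beta\in[\delta,2\delta]$, and a complement $W$ of $\{0,b\}$ in $\F_2^d$. The restriction of $L$ to $W$ is still uniform, and
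\[
\Vol(R+L(W))\ge|W|\beta-\sum_{\{a,a'\}}\Vol((R+La)\cap(R+La')),
\]
where the sum is over pairs of distinct elements of $W$. The sum has expectation at most $|W|^2\beta^2/2$. So it exceeds $|W|\beta/2$ with probability at most $|W|\beta\le N\delta\le\eta$. When it does not, $\Vol(R+L(W))\ge N\delta/4$, and some $t_j$ lies in $R+L(W)$ except with probability $e^{-mN\delta/4}\le\eta$. For such a $j$ we have $b\in S_j+S_j$. Allowing for $b=0$, we obtain
\begin{equation}\label{eq:missed}
\E[\Vol(L^{-1}(P)\sm U)]\le2\eta+1/N\le3\eta.
\end{equation}

\emph{Step 3: $T$ is almost independent of $L$.} Put $h=\Vol(H)$, so that $Nh\le1$ by~\eqref{eq:heavy}. Let $T_j=H\cap(t_j+L(\F_2^d))$, and let $N_j$ count the $a$ with $t_j+La\in H$. Let $T_j^*$ consist of one uniform element of $H$ with probability $Nh$, and be empty otherwise. For every $L$ and every $x\in H$,
\[
\Pr[T_j=\emptyset\mid L]\ge1-Nh,\qquad\Pr[N_j=1,\ T_j=\{x\}\mid L]\le N/2^n=\Pr[T_j^*=\{x\}].
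\]
Since $\E[N_j\mid L]=Nh$, the total variation distance between $T_j$ given $L$ and $T_j^*$ is at most
\[
Nh-\Pr[N_j=1\mid L]\le\E[N_j(N_j-1)\mid L].
\]
The points $t_j+La$ are pairwise independent, so the right side averages to at most $N^2h^2$. Given $L$, the $T_j$ are independent. Hence we can couple $T=\bigcup_jT_j$ with a set $T^*\sse H$ that is independent of $L$, in such a way that
\[
\Pr[T\ne T^*]\le mN^2h^2=O(\delta\eta^{-6}\log(1/\eta))\le1/100.
\]
Here we used~\eqref{eq:heavy} and $\kappa>6$.

By Fact~\ref{fact:sampling}, with probability at least $0.98$, taking preimages under $L$ changes the volumes of $C_{T^*}$ and $B_{T^*}+B_{T^*}$ by $O(\eta)$. Combine this with~\eqref{eq:sandwich}, and apply Markov's inequality to~\eqref{eq:missed}. With probability at least $9/10$ we get
\[
\Vol(C_T)-O(\eta)\le v\le\Vol(B_T+B_T)+O(\eta),
\]
and Lemma~\ref{lem:interval} applies.
\end{proof}

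\subsection{Arbitrary Finite Groups}

A general group need not have suitable subgroups to sample. We instead reduce estimation to finding representations.

\begin{definition}
An \emph{$\eta$-finder} for $A$ is a randomized procedure that, on input $z\in G$, either fails or returns $x,y\in A$ with $xy=z$. We require that the set $P$ of inputs on which it succeeds with probability at least $1-\eta$ be an $\eta$-envelope of $A$ containing $\Pop_{\eta^5}(A)$.
\end{definition}

\begin{proposition}\label{prop:finder}
With probability at least $0.95$, an $O(\eta)$-estimate can be found using $O(\eta^{-2})$ calls to an $\eta$-finder on uniformly random inputs, and $O(\eta^{-4})$ further queries.
\end{proposition}

\begin{proof}
We use Section~\ref{sec:interval} with the finder's set $P$ and $\delta=\eta^5$. Run the finder on $m=\lceil\eta^{-2}\rceil$ random inputs. Let $T_i$ be the set of at most two elements returned by the $i$th call, and let $T=\bigcup_{i\le m}T_i$. Define
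\[
v_T:=\Pr[z\in T\diamond A,\text{ or a fresh call succeeds on }z],
\]
where $z$ is uniform. Membership in $T\diamond A$ takes $2|T|$ queries to decide. So, within the stated budget, we can compute $v_T$ to within $\eta$ with probability at least $0.99$. We output the result.

By the definition of $P$, we have $v_T\ge\Vol(C_T)-\eta$. For an upper bound, let $T_{m+1}$ be the output of a fresh call on a uniform input. Since $T\diamond(A\sm H)\sse B_TB_T$,
\[
v_T\le\Vol(B_TB_T)+\Vol(T\diamond H)+\Pr[T_{m+1}\not\sse B_T\mid T].
\]
The middle term is at most $2|T|\Vol(H)=O(\eta)$, by~\eqref{eq:heavy}. To bound the last term, consider the $m+1$ sets
\[
(T_i\diamond A_0)\sm\bigcup_{j\le m+1,\ j\ne i}(T_j\diamond A_0).
\]
They are disjoint and identically distributed, so each has expected volume at most $1/(m+1)\le\eta^2$. If $T_{m+1}\not\sse B_T$, the last of them has volume more than $\eta$. Thus $\Pr[T_{m+1}\not\sse B_T]\le\eta$, and the conditional probability is at most $100\eta$ with probability at least $0.99$ over $T$. Now apply Lemma~\ref{lem:interval}.
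\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}, item 2]
Let $\eta=c\eps$ and $\delta'=\min(\delta,\eta^5)$. On input $z$, try $\lceil\ln(1/\eta)/\delta'\rceil$ random elements $x$, querying $x$ and $x^{-1}z$. This succeeds with probability at least $1-\eta$ on all of $\Pop_{\delta'}(A)$. By Fact~\ref{fact:envelope} it is an $\eta$-finder, and Proposition~\ref{prop:finder} applies.
\end{proof}

\subsection{Saving Queries with Adaptivity}

Over $G=\F_2^n$ there is a cheaper finder. It uses a small sample to rule out most candidate representations before checking the rest. Let $D=(\eta/8)^\kappa$, which is an $(\eta/2)$-threshold. Let $V=\F_2^d$, where $N=2^d$ now satisfies $1/2<ND\le1$. Put
\[
\gamma=10^{-5},\qquad s=\Big(\frac{N}{\gamma\eta}\Big)^{2/3},\qquad\tau=\frac{N}{s^2\gamma\eta},\qquad\lambda=\frac{2\tau}{\gamma\eta}.
\]
Then $s\le N$, $1/\tau\le s$, and $\lambda N=2s$.

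\begin{algo}[\textsc{Trial}$(z)$]\leavevmode
\begin{enumerate}
\item Draw $b\in V\sm\{0\}$ uniformly, and then a uniform linear map $L:V\to G$ subject to $Lb=z$. Write $A_L=L^{-1}(A)$.
\item Draw $S_1,S_2\sse V$, putting each point in each set independently with probability $s/N$. Query $A_L$ on both sets, and let $Z=V\sm((A_L\cap S_1)+(A_L\cap S_2))$.
\item Let $g(a)=\E_{a'}[A_L(a')Z(a+a')]$. Estimate all values of $g$ from one sample of $O(\tau^{-1}\log N)$ points $a'$. Let $X$ be the set of $a\in V$ whose estimate is at most $3\tau/2$.
\item Let $Y=\{a'\in V:\E_a[X(a)Z(a+a')]\le\lambda\}$. This takes no queries.
\item If $b\notin Z$, a point $a$ with $a,a+b\in A_L$ is already known. Otherwise search for one by querying $a$ and $a+b$ for all $a\in X\cap(b+Y)$. Return $(La,L(a+b))$ if such a point is found.
\end{enumerate}
\end{algo}

If $z$ is uniform, then $L$ is uniform and $b$ is independent of $(L,X,Y,Z)$. The trial succeeds whenever $b\in(A_L\cap X)+(A_L\cap Y)$.

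\begin{lemma}\label{lem:trial-cost}
For every $L$, the sets $A_L\sm X$ and $A_L\sm Y$ each have expected volume at most $2\gamma\eta$. On a uniform input, \textsc{Trial} makes $O(s\log N)$ queries in expectation.
\end{lemma}

\begin{proof}
By Chernoff bounds, $\{g\le\tau\}\sse X\sse\{g\le2\tau\}$ except with probability $1/N\le\gamma\eta$. A point $b'$ with $r_{A_L}(b')=r$ lies in $Z$ with probability $(1-s^2/N^2)^{rN}\le e^{-rs^2/N}$. Since $re^{-rs^2/N}\le N/s^2$, the quantity
\[
\E_a[A_L(a)g(a)]=\E_{b'}[r_{A_L}(b')Z(b')]
\]
has expectation at most $N/s^2=\tau\gamma\eta$. Markov's inequality gives the claim for $X$. When $X\sse\{g\le2\tau\}$, we have $\E_{a,a'}[X(a)A_L(a')Z(a+a')]\le2\tau$, and so $\Vol(A_L\sm Y)\le2\tau/\lambda=\gamma\eta$. This gives the claim for $Y$.

Steps 2 and 3 make $O(s\log N)$ queries in expectation. By the definition of $Y$, at most $\lambda N^2$ pairs in $X\times Y$ have their sum in $Z$. Averaging over $b$, Step 5 makes $O(\lambda N)=O(s)$ queries.
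\end{proof}

\begin{lemma}\label{lem:trial-envelope}
The set $P_0$ of inputs on which \textsc{Trial} succeeds with probability at least $\gamma$ is an $\eta$-envelope of $A$.
\end{lemma}

\begin{proof}
Suppose that $A\times A\times(G\sm P_0)$ contains a matching of size $\mu|G|$ with $\mu\ge\eta$. Let $Z_1$ be the set of its third coordinates. Identify the triangle $(x,y,x+y)$ with the pair $(x,y)$. A \emph{line} is a set of all pairs with a given value of $x$, of $y$, or of $x+y$. We spread weight over the spanned triangles, transfer it to $V^2$, and then show that too few lines cover it.

Consider functions $w:G^2\to[0,1]$ that are supported on triangles spanned by the matching and have average at most $D$ on every line. Choose one whose mean $\bar w$ is largest. We claim that
\begin{equation}\label{eq:weight}
\mu D/6\le\bar w\le\mu D.
\end{equation}
The upper bound holds because $\mu|G|$ lines cover the support. Call a line \emph{full} if its average equals $D$. There are at most $3|G|\bar w/D$ full lines, and each contains at most one member of the matching. So if $\bar w<\mu D/6$, at least $\mu|G|/2$ members lie on no full line. These span at least $D\mu|G|^2/2$ triangles, none of which lies on a full line. By maximality $w=1$ on all of them, so $\bar w\ge\mu D/2$. This contradiction proves~\eqref{eq:weight}.

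Now run \textsc{Trial} on a uniform input. Give each linearly independent pair $(a,a')\in V^2$ the weight $w(La,La')$, and give other pairs weight zero. The total weight $W$ satisfies
\[
\E[W]=(N-1)(N-2)\bar w\ge\mu N/24.
\]
Let $W_\ell$ be the weight of a line $\ell$ of $V^2$. Fix a linearly independent pair $(a,a')$ and a line through it. Exactly two linearly independent pairs on this line have both entries in the span of $a$ and $a'$. Given $La$ and $La'$, the image of any other linearly independent pair on the line is uniform on a line of $G^2$. Therefore
\[
\E\Big[\sum_\ell W_\ell^2\Big]\le3N^2\bar w(2+ND)\le9\mu N.
\]

A pair $(a,a')$ of positive weight has $a,a'\in A_L$ and $L(a+a')\in Z_1$. So it lies on a line of one of three kinds:
\begin{itemize}
\item the first entry is a given point of $A_L\sm X$;
\item the second entry is a given point of $A_L\sm Y$;
\item the sum is a given nonzero point of $L^{-1}(Z_1)\cap((A_L\cap X)+(A_L\cap Y))$.
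\end{itemize}
By Lemma~\ref{lem:trial-cost}, the expected number of lines of the first two kinds is at most $4\gamma\mu N$. For the third kind it is at most $N\Pr[z\in Z_1\text{ and \textsc{Trial} succeeds}]\le\gamma\mu N$, since $Z_1$ is disjoint from $P_0$. The Cauchy--Schwarz inequality now gives
\[
\E[W]\le\sqrt{5\gamma\mu N\cdot9\mu N}<\mu N/24,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}, item 3]
On input $z$, run \textsc{Trial} $\lceil\gamma^{-1}\ln(1/\eta)\rceil$ times, and also try $\lceil\eta^{-5}\ln(1/\eta)\rceil$ random pairs $(x,x+z)$. By Lemma~\ref{lem:trial-envelope}, this is an $\eta$-finder. By Lemma~\ref{lem:trial-cost}, its expected cost on a uniform input is $O(\eta^{-2(\kappa+1)/3}\log^2(1/\eta))$. Apply Proposition~\ref{prop:finder}, and abort if the number of queries exceeds $20$ times the resulting bound on its expectation.
\end{proof}

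\section{A Matching Lower Bound for Non-Adaptive Algorithms}

Here we show that the exponent in item~1 of Theorem~\ref{thm:estimate} is optimal.

\begin{theorem}\label{thm:lower}
For every $\xi>0$ there is a constant $C$ such that the following holds for all sufficiently small $\eps$ and all $n\ge C\log(1/\eps)$. A non-adaptive algorithm that outputs an $\eps$-estimate with probability at least $9/10$ for every subset of $\F_2^n$ must make at least $\eps^{-\kappa+\xi}$ queries.
\end{theorem}

We first construct the hard sets, and then show that they are hard to tell apart.

\subsection{The Construction}

Fix a small $\gamma>0$ and a large integer $\ell$, depending on $\xi$, and let $F=\F_2^\ell$. By Proposition~\ref{prop:tricolor}, we can fix a space $W$ over $\F_2$ and a tricolored sum-free set $(x_i,y_i,z_i)_{i\in I}$ in $W$ with $|I|\ge2$ and
\[
|W|^{-1/\kappa-\gamma}\le\nu:=|I|/|W|\le1/2.
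\]
Let $Z_0=\{z_i:i\in I\}$. For $\mathbf i\in I^k$ write $x_{\mathbf i}=(x_{i_1},\dots,x_{i_k})$, and define $y_{\mathbf i}$ and $z_{\mathbf i}$ likewise. These triples form a tricolored sum-free set in $W^k$. Choose the largest $k$ with
\begin{equation}\label{eq:k}
2^{-|F|}\cdot\frac{\nu^k}{32(k+1)}\ge10|F|\eps.
\end{equation}
As $\eps\to0$, we have $k=\Theta(\log(1/\eps))$ and $\nu^k=\eps^{1+o(1)}$.

Let $Q=\F_2^m\times\F_2^m$, where $4(k+1)<|Q|\le16(k+1)$. Let $f:Q\to\F_2$ be the inner product of the two halves, and fix distinct $u_0,\dots,u_k\in Q$. We work in the group
\[
\Gamma=Q\times\F_2\times W^k\times F,
\]
whose elements we write as $(u,e,w,t)$ with $w=(w_1,\dots,w_k)$. Its dimension is $O(\log(1/\eps))$, and
\begin{equation}\label{eq:Gamma}
|\Gamma|\ge|W|^k\ge\eps^{-1/(1/\kappa+\gamma)+o(1)}.
\end{equation}
Given sets $E_{\mathbf i}\sse F$ for $\mathbf i\in I^k$, let $A\sse\Gamma$ consist of:
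\begin{enumerate}
\item[(i)] all $(u,f(u),w,t)$ with $u\notin\{u_0,\dots,u_k\}$;
\item[(ii)] for $1\le j\le k$, all $(u_j,0,w,t)$ with $w_j=0$, and all $(u_j,1,w,t)$ with $w_j\notin Z_0$;
\item[(iii)] for $\mathbf i\in I^k$, the \emph{gadget} $\big(\{(u_0,0,x_{\mathbf i})\}\times E_{\mathbf i}\big)\cup\big(\{(u_0,1,y_{\mathbf i})\}\times F\big)$.
\end{enumerate}
The \emph{target} of gadget $\mathbf i$ is $\{(0,1,z_{\mathbf i})\}\times F$. The gadgets are pairwise disjoint. So are the targets, and their total volume is $\nu^k/(2|Q|)$.

\begin{lemma}\label{lem:gadget}
If $E_{\mathbf i}=\emptyset$, then target $\mathbf i$ is disjoint from $A+A$. Otherwise it is contained in the sumset of gadget $\mathbf i$. Every point $z$ outside the targets has $r_A(z)\ge1/(2|Q||W|)$.
\end{lemma}

\begin{proof}
Two elements of $A$ whose sum begins with $(0,1)$ have the same $u$ and different $e$. So $u=u_j$ for some $j$. If $j\ge1$, the $j$th block of their sum is outside $Z_0$, and the sum lies in no target. If $j=0$ and the sum lies in target $\mathbf i$, then tricolored sum-freeness puts both elements in gadget $\mathbf i$. This proves the first claim. The second holds because $E_{\mathbf i}+F=F$ when $E_{\mathbf i}\ne\emptyset$.

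Now let $z=(u,e,w,t)$ lie outside the targets. If $(u,e)=(0,1)$, then $w_j\notin Z_0$ for some $j$. Each of the $|\Gamma|/(2|Q||W|)$ elements of $A$ that begin with $(u_j,0)$ then gives a representation of $z$.

If $(u,e)\ne(0,1)$, we look for $u'$ such that $f(u')+f(u'+u)=e$ and neither $u'$ nor $u'+u$ is one of the $u_j$. At least half of all $u'$ satisfy the equation: its left side is a nonconstant affine function of $u'$ when $u\ne0$, and the equation is trivial when $(u,e)=(0,0)$. At most $2(k+1)<|Q|/2$ values are excluded, so such a $u'$ exists. The elements in (i) then give $r_A(z)\ge1/(2|Q|)$.
\end{proof}

\subsection{Indistinguishability}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $C$ so that $n\ge\dim\Gamma$, and fix a linear surjection $\phi_0:\F_2^n\to\Gamma$. Let $\psi$ be a uniformly random automorphism of $\Gamma$, and put $\phi=\psi\circ\phi_0$. The input to the algorithm is $\phi^{-1}(A)$. In the \emph{even case}, the $E_{\mathbf i}$ are independent and uniform among subsets of $F$ of even size. In the \emph{odd case}, they are independent and uniform among subsets of odd size.

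In the even case, each $E_{\mathbf i}$ is empty with probability $2^{1-|F|}$. With probability $1-o(1)$, at least a $2^{-|F|}$ fraction of them are empty. Then Lemma~\ref{lem:gadget} and~\eqref{eq:k} give $\Vol(A+A)\le1-10|F|\eps$. So every $\eps$-estimate for the input is at most $1-9|F|\eps$.

In the odd case, let $A'$ be obtained from $\phi^{-1}(A)$ by deleting volume at most $\eps$. Let $A''$ be the set of $a\in A$ for which $A'$ contains more than half of $\phi^{-1}(a)$. Then $\Vol(A\sm A'')\le2\eps$, and $A'+A'\supseteq\phi^{-1}(A''+A'')$ by the pigeonhole principle. We have $r_{A''}\ge r_A-4\eps$, and $4\eps<1/(2|Q||W|)$ for small $\eps$. So $A''+A''$ contains every point outside the targets. No $E_{\mathbf i}$ is empty, and at most $2\eps|\Gamma|$ gadgets lose an element in $A''$. Hence $\Vol(A''+A'')\ge1-2|F|\eps$, and every $\eps$-estimate is at least $1-3|F|\eps$.

The algorithm therefore distinguishes the two cases with advantage at least $1/2$. Fix its coins so that this remains true. Its query set $S$ is then fixed; let $q=|S|$. Both distributions of $E_{\mathbf i}$ are uniform when restricted to any proper subset of $F$. So, given $\psi$, the answers have the same distribution in the two cases unless $\phi_0(S)$ contains an entire coset of $\psi^{-1}(\{0\}\times F)$.

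This subspace is uniform among the $\ell$-dimensional subspaces of $\Gamma$, of which there are at least $(|\Gamma|/2^\ell)^\ell$. The set $\phi_0(S)$ contains at most $q^{\ell+1}$ affine subspaces of dimension $\ell$, since each is determined by $\ell+1$ of its points. Thus
\[
q^{\ell+1}\ge\tfrac12\,(|\Gamma|/2^\ell)^\ell.
\]
By~\eqref{eq:Gamma}, this gives $q\ge\eps^{-\kappa+\xi}$ once $\gamma$ is small enough and $\ell$ is large enough.
\end{proof}

\section{Conclusion and Future Work}

The main question left open is the adaptive query complexity over $\F_2^n$. Theorem~\ref{thm:estimate} bounds its exponent by $(2\kappa+8)/3<\kappa$. In the other direction we offer only the easy bound $\Omega(1/\eps)$, which comes from comparing the empty set with a random coset of volume between $4\eps$ and $8\eps$.

A second question is whether the oracles of Theorem~\ref{thm:oracle} can be built in time $\poly(1/\eps)\cdot n$. The obstacle in our proof is the greedy matching in Lemma~\ref{lem:clean}, which runs over the whole table of the model.

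Finally, our result for arbitrary groups produces an estimate but no oracles. Its query complexity is within a factor $\poly(1/\eps)$ of the bound in the removal lemma, so any improvement to that lemma carries over directly. It would be interesting to know whether adaptive algorithms over $\mathbb Z/N\mathbb Z$ can avoid the removal lemma altogether.

\end{document}
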